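\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Op}{\mathcal{O}}

\begin{document}

\title{A bilinear proof of the Pettis--Johnstone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Pettis--Johnstone theorem for localic groups, without Baire category or fiberwise density.
The product of two open sets is unchanged when either is replaced by an open set with the same closure.
Together with the universal property of product locales, this shows directly that multiplication on a product of dense sublocales is an open surjection.
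\end{abstract}

\section{Introduction}

By a classical theorem of Pettis \cite{Pet}, one may discard meager parts of two open sets in a Baire topological group without changing their product.
The point-free counterpart, the \emph{Pettis--Johnstone theorem}, asks only for density: if $U, V$ are open in a localic group, with dense sublocales $S \subseteq U$ and $T \subseteq V$, then multiplication $S \times T \to U \cdot V$ is a pullback-stable epimorphism of locales.

The theorem grew out of Johnstone's proofs \cite{Jsimple}, \cite{Jgpd} that localic subgroups are closed, a fact discovered by Isbell--K\v{r}\'{\i}\v{z}--Pultr--Rosick\'y \cite{IKPR}; see also Townsend \cite{Tow} for an axiomatic treatment of that fact.
Johnstone \cite[3.1]{Jgpd} treats the case where $U$ and $V$ are the whole group.
The general statement, with pullback-stability, is due to Chen \cite[\S3]{Cpettis}, who also identified the connection with Pettis's theorem.
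The proof given there, following Johnstone, applies Isbell's ``Baire category theorem'' for locales in all fibers of the multiplication at once, and then converts fiberwise density into surjectivity.

In this note, we instead write down the image map of $S \times T \to U \cdot V$.
On open rectangles, it is
\begin{equation*}
(A \cap S) \times (B \cap T) \longmapsto A \cdot B
\qquad (A \subseteq U,\ B \subseteq V \text{ open}).
\end{equation*}
This is well-defined because $A \cdot B$ depends only on the closures of $A$ and $B$.
It preserves unions in each variable, so it extends to all open sets of $S \times T$, and the extension witnesses that $S \times T \to U \cdot V$ is an open surjection.

Section~\ref{sec:prelim} collects the background, which consists of two general facts about locales and the openness of multiplication.
The proof is in Section~\ref{sec:pettis}, followed by a comparison with earlier arguments.
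In Section~\ref{sec:conseq} we recall how the closed subgroup theorem follows.

\section{Preliminaries}
\label{sec:prelim}

General references for locales are \cite{JT}, \cite[Part~C]{Jeleph}, and \cite{PP}.
Our logic is classical, and our notation is that of \cite{Cpettis}.
Thus a locale $X$ has a frame $\Op(X)$ of \defn{open sets}, whose order, meets, joins, and bottom are written $\subseteq, \cap, \bigcup, \emptyset$; and a map $f : X \to Y$ is given by a frame homomorphism $f^* : \Op(Y) \to \Op(X)$.
It is an epimorphism iff $f^*$ is injective.
A \defn{sublocale} $S \subseteq X$ is given by a surjective frame homomorphism $\Op(X) \to \Op(S)$, written $A \mapsto A \cap S$, and is \defn{dense} if $A \cap S = \emptyset$ implies $A = \emptyset$.
The open sets of an open sublocale $U \subseteq X$ are identified with the open sets of $X$ contained in $U$.

A function between frames is \defn{linear} if it preserves arbitrary unions, and a function of two variables is \defn{bilinear} if it is linear in each separately.
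A map $f : X \to Y$ is \defn{open} if $f^*$ has a left adjoint $E \mapsto f(E)$, necessarily linear, obeying the \defn{Frobenius law}
\begin{equation*}
f(E \cap f^*(W)) = f(E) \cap W
\qquad (E \in \Op(X),\ W \in \Op(Y)).
\end{equation*}
It is an \defn{open surjection} if also $f(X) = Y$, or equivalently, $f^*$ is injective.

We use the following two standard facts; see \cite[I.5, III.2]{JT} for (a) and \cite[V.4]{JT} for (b).

\begin{theorem}[see Joyal--Tierney]
\label{thm:jt}
Let $X, Y$ be locales.
\begin{enumerate}
\item[(a)]
Every open set in $X \times Y$ is a union of open rectangles $A \times B$, and $(A, B) \mapsto A \times B$ is the universal bilinear map.
In particular, for every frame $L$ and bilinear $b : \Op(X) \times \Op(Y) \to L$, there is a unique linear map $\Op(X \times Y) \to L$ taking each $A \times B$ to $b(A,B)$.
\item[(b)]
Every open surjection $f : X \to Y$ is a pullback-stable epimorphism.
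\end{enumerate}
\end{theorem}

Part (a) just describes the coproduct of two frames as a tensor product.
Part (b) is a quick consequence of the corresponding description of pushouts.
Indeed, given $g : Z \to Y$, the Frobenius law makes $C \otimes E \mapsto C \cap g^*(f(E))$ well-defined on $\Op(Z \times_Y X) = \Op(Z) \otimes_{\Op(Y)} \Op(X)$, and this is a retraction of $C \mapsto C \otimes X$.

The projection $\pi_2 : X \times Y \to Y$ is open, with
\begin{equation}
\label{eq:proj}
\pi_2(C \times D) =
\begin{cases}
D & \text{if $C \ne \emptyset$}, \\
\emptyset & \text{if $C = \emptyset$}.
\end{cases}
\end{equation}
For the right-hand side is bilinear, so extends to a linear map; and the adjunction inequalities and Frobenius law need only be checked on rectangles, where they are immediate.

\subsection{Localic groups}

Let $G$ be a \defn{localic group}, i.e., a group object in the category of locales, with multiplication $m : G \times G \to G$.
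The usual \defn{twist} (cf.\ \cite[XV~4.1]{PP}, \cite{Wra}) is the map
\begin{equation*}
\tau : G \times G \longrightarrow G \times G, \qquad \tau(x, z) := (x, x^{-1}z),
\end{equation*}
where the formula denotes the evident composite of projections and group operations.
By the group axioms, $\tau$ is an isomorphism with inverse $(x,y) \mapsto (x,xy)$, and $m \circ \tau = \pi_2$.
Hence $m$ is open, with
\begin{equation}
\label{eq:mult}
m(E) = \pi_2(\tau^*(E)).
\end{equation}
The \defn{product} of open sets $A, B \subseteq G$ is the open set $A \cdot B := m(A \times B)$; it is bilinear in $A, B$.

\section{Pettis's theorem}
\label{sec:pettis}

In a topological group, $z \in A \cdot B$ iff $A$ meets $z \cdot B^{-1}$.
So for open $B$, the product $A \cdot B$ is determined by which open sets meet $A$, that is, by the closure of $A$.
This familiar observation has an equally short point-free proof.

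\begin{lemma}
\label{thm:closure}
Let $A, A', B$ be open sets in a localic group $G$.
If $A$ and $A'$ meet the same open sets, then $A \cdot B = A' \cdot B$ and $B \cdot A = B \cdot A'$.
\end{lemma}
\begin{proof}
Write $\tau^*(G \times B) = \bigcup_i (C_i \times D_i)$.
Since $\tau$ preserves the first coordinate, we have $\tau^*(A \times G) = A \times G$, whence $\tau^*(A \times B) = \bigcup_i ((A \cap C_i) \times D_i)$.
By \eqref{eq:mult} and \eqref{eq:proj},
\begin{equation*}
A \cdot B = \bigcup \{D_i \mid A \cap C_i \ne \emptyset\}.
\end{equation*}
The same formula holds for $A'$, with the same $C_i, D_i$.
This gives the first equation; the second is the first for the opposite group.
\end{proof}

\begin{theorem}[Pettis--Johnstone]
\label{thm:main}
For open sets $U, V$ in a localic group $G$, and dense sublocales $S \subseteq U$ and $T \subseteq V$, the restriction
\begin{equation*}
\mu : S \times T \longrightarrow U \cdot V
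\end{equation*}
of the multiplication is an open surjection, and hence a pullback-stable epimorphism of locales.
\end{theorem}
\begin{proof}
By density, an open $A \subseteq U$ meets an open $C \subseteq G$ iff $A \cap S$ does; likewise for open $B \subseteq V$ and $B \cap T$.
So by Lemma~\ref{thm:closure},
\begin{equation*}
(A \cap S,\ B \cap T) \longmapsto A \cdot B
\end{equation*}
is a well-defined function $\Op(S) \times \Op(T) \to \Op(U \cdot V)$.
It is bilinear, since $A \cdot B$ is bilinear and restriction to $S$ and to $T$ is linear and surjective.
By Theorem~\ref{thm:jt}(a), it extends to a linear map
\begin{equation*}
r : \Op(S \times T) \longrightarrow \Op(U \cdot V).
\end{equation*}

For open $E \subseteq U \times V$, let $E|$ denote its restriction to $S \times T$.
Every open set in $S \times T$ is of this form, since every rectangle is.
Moreover,
\begin{equation*}
r(E|) = m(E),
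\end{equation*}
because both sides are linear in $E$ and agree on rectangles.
Thus $r$ inherits the Frobenius law from $m$: for open $W \subseteq U \cdot V$,
\begin{equation*}
r\bigl(E| \cap \mu^*(W)\bigr)
= r\bigl((E \cap m^*(W))|\bigr)
= m(E \cap m^*(W))
= m(E) \cap W
= r(E|) \cap W.
\end{equation*}
Taking $E = U \times V$ gives $r(\mu^*(W)) = W$, while restricting $E \subseteq m^*(m(E))$ to $S \times T$ gives $E| \subseteq \mu^*(r(E|))$.
So $\mu^*$ is injective, with left adjoint $r$ obeying the Frobenius law.
That is, $\mu$ is an open surjection, and Theorem~\ref{thm:jt}(b) applies.
\end{proof}

The proof in \cite[\S3]{Cpettis} starts from the same twist.
It goes on to show that $S \times T$ is an intersection of two fiberwise dense sublocales of $U \times V$, that such an intersection is again fiberwise dense (by Isbell's theorem, after an arbitrary base change), and that restricting to a fiberwise dense sublocale preserves pullback-stable epimorphisms (by passing to the dissolution locale).
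None of these three steps occurs above, and density is used only through its definition.
Openness of $\mu$ could also be extracted from fiberwise density; here it is what one proves first.

\begin{remark}
The ingredients of our argument have clear precedents.
Calculating with products of open sets in localic groups goes back to \cite{IKPR}, and we claim no novelty for Lemma~\ref{thm:closure}.
The correspondence between linear maps and sublocales on which a given map is open is due to Bunge--Funk \cite{BF}, and linear retractions are used to witness pullback-stable surjectivity in \cite[\S5.3]{Cbk}.
Closest to our $r$ is the calculation for Polish groups in \cite[Theorem~1.5.1]{Cgpd}, where the Baire category quantifier along the multiplication takes a countable union of Borel rectangles to a union of products of open sets.
There, the map is defined by Baire category in the fibers, and its values on rectangles are then computed.
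The point of this note is that for locales, those values can serve as the definition, so that the fibers never have to be examined.
\end{remark}

\begin{remark}
Lemma~\ref{thm:closure} holds in all topological groups, whereas $\mathbb{Q} + \mathbb{Q} \ne \mathbb{R}$ as sets.
The step which fails for spaces is the extension from rectangles: the topological product $\mathbb{Q} \times \mathbb{Q}$, unlike the localic one, does not have the universal property in Theorem~\ref{thm:jt}(a).
It is this property that takes the place of the Baire hypothesis in Pettis's theorem.
\end{remark}

\section{Consequences}
\label{sec:conseq}

For completeness, we recall Johnstone's deduction of the following result of \cite{IKPR}.

\begin{corollary}[closed subgroup theorem]
A localic subgroup $H$ of a localic group $G$ is closed in $G$.
\end{corollary}
\begin{proof}
The closure $K$ of $H$ is a localic subgroup (see \cite[XV~2.2]{PP}), in which $H$ is dense.
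By Theorem~\ref{thm:main} applied to $K$, multiplication $H \times H \to K \cdot K = K$ is an epimorphism.
It factors through $H$, so the surjection $\Op(K) \to \Op(H)$ is also injective, i.e., $H = K$.
\end{proof}

The further applications in \cite[\S\S4--5]{Cpettis}, to automatic continuity, the open mapping theorem, and coproducts of complete Boolean algebras, use only the statement of the Pettis--Johnstone theorem, and so may be based on the above proof without change.

\end{document}
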